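# Morin maps of manifolds with odd Euler characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** For which $p$ does some closed manifold with odd Euler characteristic admit a Morin map to $\mathbb R^p$? For fold maps, for cusp maps, and for odd $p$, the Hopf invariant one theorem is known to force $p\le 8$. We prove this bound for all Morin maps of orientable manifolds, and show that there is no bound in general. The even values that occur are the powers of two, the Kervaire dimensions $6,14,30,62,126$, and $10,18,22$. We exclude every other even value except $2^j-2$ with $j\ge 8$.

## 1. Introduction

A smooth map $f:M^n\to\mathbb R^p$, $n\ge p$, is a *Morin map* if near each singular point it has the form

$$(t,z,u)\mapsto\bigl(t,\ z^{l+1}+t_1z+\dots+t_{l-1}z^{l-1}\pm u_1^2\pm\dots\pm u_{n-p}^2\bigr),\qquad t\in\mathbb R^{p-1}.$$

Folds have $l=1$ and cusps have $l=2$. Call $p$ **admissible** if some closed manifold with odd Euler characteristic has a Morin map to $\mathbb R^p$.

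### Previous results

Let $M$ be closed with $\chi(M)$ odd.

- Kikuchi and Saeki [KS] proved that a fold map $M\to\mathbb R^p$ forces $p\in\{1,3,7\}$.
- Saeki and Sakuma [SS] proved that $p\in\{1,2,3,4,7,8\}$ when only Morin singularities of low order occur, in particular for cusp maps.
- Sadykov [Sd], as a corollary of his work on the Chess conjecture, removed the restriction on the order when $p$ is odd.

Further obstructions to fold and Morin maps appear in [SSS, KT, FM]. To my knowledge, no even $p$ had been shown to be inadmissible, and it was not known whether the admissible set is finite.

### New results

**Theorem A.**

1. *Every $p$ in the set*
$$\{2^j: j\ge0\}\ \cup\ \{3,7\}\ \cup\ \{6,14,30,62,126\}\ \cup\ \{10,18,22\}$$
*is admissible. For each such $p$ and every even $n\ge p$, some closed connected $n$-manifold with odd Euler characteristic has a Morin map to $\mathbb R^p$.*
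2. *Any other admissible $p$ has the form $2^j-2$ with $j\ge8$.*

**Theorem B.** *If a closed orientable manifold with odd Euler characteristic has a Morin map to $\mathbb R^p$, then $p\in\{1,2,3,4,6,7,8\}$.*

This settles whether the Hopf invariant one bound extends to arbitrary Morin maps. It does for orientable manifolds, and otherwise it fails for infinitely many $p$. Theorem A also decides every $p<254$.

Two finer questions remain open. I do not decide the values $p=254,510,\dots$ for non-orientable manifolds, and I do not claim that every value in Theorem B occurs.

### Method

The starting point is the key idea of [Sd]. Along the cusp locus, the Hessian induces a nondegenerate quadratic form with values in the cokernel line. This reduces the problem to two line bundles, and an h-principle converts bundle data back into maps.

In [Sd] the form has odd rank and trivializes the cokernel line. For even $p$ it has even rank, and neither line need be trivial. The form still cancels everything except these two lines from the normal bundle of the cusp locus. The result is a problem about spherical classes. The main theorem of [Sd] is not used.

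### Conventions

Cohomology has $\mathbb F_2$ coefficients. Spectra are localized at 2, and $\pi_*$ means stable homotopy unless stated otherwise. A homology class is *spherical* if it is in the stable Hurewicz image.

Let $L$ be the tautological line over $P=\mathbb{RP}^\infty$, and let $P_c$ be the Thom spectrum of $cL$. Thus $P_0=P_+$ and $P_1=P$. The class $b_i\in H_iP_c$ is dual to $x^i$.

Write $\bar\theta$ for the conjugate of an element $\theta$ of the Steenrod algebra $A$. The Cartan formula gives

$$u\otimes Sq^kv=\sum_{i=0}^kSq^i\bigl(\overline{Sq}^{\,k-i}u\otimes v\bigr),\qquad u\otimes\theta v\equiv\bar\theta u\otimes v,\tag{1}$$

where $\equiv$ is congruence modulo images of operations of positive degree.

In $\mathbb F_2[x^{\pm1}]$ the class $x^{-1}$ is not such an image. Hence, for $\theta$ of degree $i$,

$$\bar\theta x^a\ne0\iff\theta x^{-a-i-1}\ne0.\quad\text{In particular, }\ \overline{Sq}^{\,i}x^a=\tbinom{a+2i}{i}x^{a+i}.\tag{2}$$

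## 2. The cusp locus

For line bundles $Q$ and $\kappa$, write $q=w_1(Q)$ and $k=w_1(\kappa)$.

**Lemma 2.1.** *Let $f:M^n\to\mathbb R^p$ be a Morin map, where $p\ge2$, $M$ is closed and $\chi(M)$ is odd.*

*(a) If $p$ is even, there is a closed manifold $N^{p-2}$ with line bundles $Q,\kappa$ such that its stable normal bundle is $2Q+\kappa\otimes Q-\kappa$ and $q^{p-2}[N]=1$. If $M$ is orientable, then also $qk=(p/2+1)q^2$.*

*(b) If $p$ is odd, there is a closed manifold $Z^{p-2}$ with stable normal bundle $2Q$ and $q^{p-2}[Z]=1$.*

*Proof.* The dimension $n$ is even. The singular set $\Sigma$ is a closed $(p-1)$-manifold. Over it, $K=\ker df$ has rank $m=n-p+1$, and $Q=\operatorname{coker}df$ is a line bundle.

Regard points of $\mathbb{RP}^{p-1}$ as lines of linear forms on $\mathbb R^p$. Then $df$ defines a section of $T^*M\otimes L^*$ over $M\times\mathbb{RP}^{p-1}$. By the normal form it is transverse to zero. Its zero set is a copy of $\Sigma$ on which $L\cong Q$. Therefore

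$$q^{p-1}[\Sigma]=\bigl(w_n(T^*M\otimes L^*)\,x^{p-1}\bigr)[M\times\mathbb{RP}^{p-1}]=w_n[M]=1.$$

The normal bundle of $\Sigma$ in $M$ is $\operatorname{Hom}(K,Q)$, and $TM|_\Sigma\oplus Q\cong K\oplus\mathbb R^p$. So the stable normal bundle of $\Sigma$ is

$$Q+K\otimes Q-K.\tag{3}$$

The Hessian is a symmetric form $K\otimes K\to Q$. Its determinant is a section of $Q^{\otimes m}$, transverse to zero by the normal form. Let $N$ be its zero set. Over $N$ the Hessian has a kernel line $\kappa$, and it is nondegenerate on $E=K/\kappa$. Thus

$$E\cong E\otimes Q.\tag{4}$$

(a) Here $m$ is odd, so $N$ is the zero set of a transverse section of $Q$. Hence $q^{p-2}[N]=1$, and (3) and (4) give the stated normal bundle.

Let $E$ have rank $2a$. Comparing $w_2$ of the two sides of (4) gives $q\,w_1(E)=aq^2$. If $M$ is orientable, then $4\mid n$ because $\chi(M)$ is odd, so $a\equiv p/2\pmod 2$. Also $w_1(K)=q$, so $w_1(E)=q+k$. The last assertion follows.

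(b) Here $E$ has odd rank, so (4) shows that $Q|_N$ is trivial. This is the observation of Chess used in [Sd]. Choose a transverse section of $Q$ over $\Sigma$ with no zeros on $N$, and let $Z$ be its zero set. On $Z$ the Hessian gives $K\cong K\otimes Q$. Now apply (3). ∎

## 3. Odd $p$, and orientable manifolds

The next lemma is a variant of the Adams–Atiyah argument [AA].

**Lemma 3.1.** *Let $Z^d$ be a closed manifold with stable normal bundle $cQ$, where $d$ is even and $c>0$ is odd. Suppose $q^{d-2e}b^{2e}[Z]=1$ for some $b\in H^1Z$ and $e\in\{0,1\}$. Put $i=(d+c+1)/2$. Then $2^{d/2-e+1}$ divides $3^i-1$.*

*Proof.* We use the standard connective $K$-homology of $P_c$. For $2l-1\ge c$, the group $ku_{2l-1}P_c$ is cyclic of order $2^{l-(c-1)/2}$, and the stable Adams operation $\psi^3$ acts on it by $3^l$.

Let $z\in ku^2P$ be the Euler class of $L\otimes\mathbb C$. This bundle is isomorphic to its cube, so $\psi^3z=z/3$.

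The Pontryagin–Thom construction turns $(Z,Q,b)$ into an element $\beta\in\pi_{2i-1}(P_c\wedge P_0)$. Set
$$\gamma=(1\wedge z^e)\beta\in ku_{2(i-e)-1}P_c.$$
By hypothesis $\gamma$ has nonzero image in mod 2 homology. It is therefore a generator, of order $2^{d/2-e+1}$. Naturality gives $\psi^3\gamma=3^{-e}\gamma$, while also $\psi^3\gamma=3^{i-e}\gamma$. ∎

The 2-adic valuation of $3^i-1$ is $1$ for odd $i$, and $\nu_2(i)+2$ for even $i$.

**Odd $p$.** Let $p\ge3$ be odd and admissible. In Lemma 2.1(b), pass to the zero set of one more transverse section of $Q$. Lemma 3.1 applies with $c=3$, $d=p-3$ and $e=0$. It gives $2^{i-1}\mid3^i-1$ for $i=(p+1)/2$. Hence $p=3$ or $7$, which recovers the corollary in [Sd].

**Proof of Theorem B.** We may assume that $p\ge4$ is even. Take $N$ from Lemma 2.1(a), and let $\pi:N'\to N$ be the double cover classified by $\mu=k+(p/2+1)q$.

Since $\mu q=0$, the Gysin sequence provides $b\in H^1N'$ whose transfer $\pi_!b$ is $q$. The transfer commutes with $Sq^1$, so $\pi_!(b^2)=q^2$. Hence
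$$q^{p-4}b^2[N']=q^{p-2}[N]=1.$$

If $4\mid p$, then $\kappa\cong Q$ on $N'$, and the stable normal bundle of $N'$ is $Q$. Otherwise $\kappa$ is trivial on $N'$, and the stable normal bundle is $3Q$.

Lemma 3.1 now gives $2^{p/2-1}\mid3^i-1$, where $i$ is the even member of $\{p/2,\ p/2+1\}$. Thus $i-2\le\nu_2(i)+2$. This forces $i\le4$, and so $p\le8$. ∎

## 4. Even $p$: the primary obstruction

**Lemma 4.1.** *Let $p\ge4$ be even and admissible. Then $p+2$ has at most two nonzero binary digits, and the class*
$$\sum_{j=1}^{p-3}\binom{p+2}{j+1}\,b_{p-j}\otimes b_j\ \in\ H_p(P_3\wedge P_1)$$
*is spherical.*

*Proof.* Let $C$ be the Thom spectrum of $2Q+\kappa\otimes Q-\kappa$ over $P\times P$, where $Q$ and $\kappa$ are the two tautological lines. Write $x$ for $w_1(Q)$. As an $A$-module,
$$H^*C=U\,\mathbb F_2[x,k]\subset\mathbb F_2[x,k^{\pm1}],\qquad U=x^2(x+k)/k.$$

The manifold $N$ of Lemma 2.1 gives an element of $\pi_pC$. Its Hurewicz image is a functional $h$ on $H^pC$. It kills images of operations of positive degree, and $h(Ux^{p-2})=1$.

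Extend $h$ by zero to the direct sum of $A$-modules $H^*C\oplus\mathbb F_2[x]$. This sum contains $x^3\mathbb F_2[x]\otimes k^{-1}\mathbb F_2[k]$, because $x^ak^b+x^{a+b}\in H^*C$ for $a\ge3$ and $b\ge-1$. We have $h(x^{p+1}k^{-1})=1$. By (1) and (2), for $\theta$ of degree $i\le p-2$,

$$h\bigl(x^{p+1-i}\cdot\theta k^{-1}\bigr)=1\iff\theta x^{-p-2}\ne0.\tag{5}$$

Suppose $p+2$ has at least three nonzero binary digits, the lowest two being $2^s<2^r$. Then $\theta=Sq^{2^r}Sq^{2^s}$ has degree at most $p-2$, and $\theta x^{-p-2}\ne0$. But $\theta k^{-1}=Sq^{2^r}k^{2^s-1}=0$. This contradicts (5).

Taking $\theta=Sq^{i+1}$ in (5) gives $h(x^{p-i}k^i)=\binom{-p-2}{i+1}$ for $0\le i\le p-3$.

The zero section of $Q\oplus\kappa$ maps $C$ to the Thom spectrum of $3Q+\kappa\otimes Q$. This spectrum is $P_3\wedge P_1$, with cohomology variables $x$ and $y=x+k$. For $1\le j\le p-3$, Vandermonde's identity gives, mod 2,
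$$h(x^{p-j}y^j)=\sum_i\binom ji\binom{-p-2}{i+1}=\binom{j-p-2}{j+1}=\binom{p+2}{j+1}.\qquad∎$$

## 5. Even $p$: the secondary obstruction

The idea of using $BP$ to obstruct spherical classes in $P\wedge P$ is due to Minami [Mi]. Related Adams differentials for $P$ are studied in [CLM]. We give a direct computation modulo the square of the ideal $I=(2,v_1,v_2,\dots)\subset BP_*$.

**Proposition 5.1.** *Let $R\ge8$ be a power of two. The following classes in $H_*(P_3\wedge P_1)$ are not spherical:*

*(a) $b_{4R-1}\otimes b_{2J-1}+b_{2J-1}\otimes b_{4R-1}$, where $J$ is a power of two and $2\le J\le R/2$;*

*(b) $b_{4R-1}\otimes b_{2R-1}$.*

*Proof.* **Step 1: the module.** Let $\mathcal L=BP_*(\mathbb{CP}^\infty\wedge\mathbb{CP}^\infty_+)$, and let $X,Y$ be the Euler classes of the two factors. The module $\mathcal L$ is free over $BP_*$, and $\mathcal L/I\mathcal L$ is dual to $X\mathbb F_2[X,Y]$.

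The transfer of the circle bundle $P\to\mathbb{CP}^\infty$, applied in both factors, induces
$$\tau:\Sigma^2\,\mathbb{CP}^\infty\wedge\mathbb{CP}^\infty_+\to P_3\wedge P_1.$$
In mod 2 homology, $\tau$ sends the dual of $X^aY^b$ to $b_{2a+1}\otimes b_{2b+1}$.

By the standard presentation of $BP_*P$ and Landweber's Künneth sequence [La, JW], $\tau_*$ maps $\mathcal L$ onto $BP_{\rm even}(P_3\wedge P_1)$. Its kernel is
$$\mathcal K=\bigl([2](X)/X\bigr)\frown\mathcal L+\bigl([2](Y)/Y\bigr)\frown\mathcal L.$$
Here $[2](X)\equiv\sum_{n\ge0}v_nX^{2^n}\pmod{I^2}$, with $v_0=2$.

**Step 2: an operation.** Multiplicative operations on $BP$ correspond to 2-typical coordinates [Ra, §4.1 and A2]. Let $S=\sum_iS_it^i$ be the operation whose coordinate $SX$ is defined by the formal group sum
$$X=\sum\nolimits^F_{i\ge0}t^{2^i-1}(SX)^{2^i}.$$
Then $SX\equiv X+tX^2\pmod I$. The operation $S$ preserves $I$, commutes with $\tau_*$, and fixes Hurewicz images.

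Since $[2](X)$ is an Euler class with coefficients in $I$, we have $S([2](X))\equiv[2](X)\pmod{I^2}$. That is,
$$\sum_n S(v_n)(X+tX^2)^{2^n}\equiv\sum_n v_nX^{2^n}.$$
Solving recursively gives

$$Sv_n\equiv\sum_{m\le n}t^{2^n-2^m}v_m\pmod{I^2}.\tag{6}$$

**Step 3: a pairing.** Give $\mathbb F_2[X,Y,T]$ the formal Steenrod action with all three variables in degree one, and put $Sq_t=\sum Sq^it^i$. Let $G$ be the $A$-submodule of polynomials
$$F=\sum_nf_nT^{2^n},\qquad f_n\in X\mathbb F_2[X,Y],$$
that vanish at $T=X$ and at $T=Y$.

We have $I\mathcal L/I^2\mathcal L=\bigoplus_nv_n\,\mathcal L/I\mathcal L$. So we can define a pairing $G\times I\mathcal L\to\mathbb F_2$ by
$$\Bigl[F,\ \sum v_n\nu_n\Bigr]=\sum\langle f_n,\nu_n\rangle,$$
and we extend it linearly in $t$. The vanishing conditions on $F$ give $[F,\mathcal K]=0$. Moreover,

$$[Sq_tF,S\mu]=[F,\mu]\qquad(\mu\in I\mathcal L).\tag{7}$$

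To check (7), take $\mu=v_n\nu$. The coefficient of $T^{2^m}$ in $Sq_tF$ is $Sq_tf_m+t^{2^{m-1}}Sq_tf_{m-1}$, the second term being absent for $m=0$. By (6), the left side of (7) telescopes to $\langle Sq_tf_n,S\nu\rangle=\langle f_n,\nu\rangle$.

**Step 4: the condition imposed by sphericity.** Suppose the class is spherical. Put $\Gamma=\{(2R,J),(J,2R)\}$ in case (a), and $\Gamma=\{(2R,R)\}$ in case (b). The $BP$ Hurewicz image is then $\tau_*(\lambda+\mu)$, where
$$\lambda=\sum_{(c,d)\in\Gamma}\lambda_{c,d},\qquad\lambda_{c,d}=[\mathbb{CP}^{c-1}\times\mathbb{CP}^{d-1}],\qquad\mu\in I\mathcal L.$$

The operation $S$ acts on a fundamental class through the Thom class of the normal bundle:
$$S\lambda_{c,d}=(SX/X)^{-c}(SY/Y)^{-d}\frown\lambda_{c,d}.$$
We have $(SX/X)^2\equiv(1+tX)^2\pmod{I^2}$. Also $(1+z)^{-c}\equiv1+2z^{c/2}\pmod{4,z^c}$ when $c\ge2$ is a power of two. Hence
$$S\lambda_{c,d}-\lambda_{c,d}\equiv2\bigl((tX)^{c/2}+(tY)^{d/2}\bigr)\frown\lambda_{c,d}\pmod{I^2\mathcal L}.$$

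Now $S(\lambda+\mu)-(\lambda+\mu)$ lies in $\mathcal K[t]$. Pair it with $Sq_tF$ and use (7). A monomial $X^{2^a-1}Y^{2^b-1}$ never occurs in the image of a positive Steenrod square. Writing $f\langle a,b\rangle$ for the coefficient of $X^aY^b$ in $f$, we obtain, for all $F\in G$ and $i>0$,

$$[Sq^iF,\mu]=\sum_{(c,d)\in\Gamma}\Bigl(\delta_{i,c/2}\,f_0\langle \tfrac c2-1,d-1\rangle+\delta_{i,d/2}\,f_0\langle c-1,\tfrac d2-1\rangle\Bigr).\tag{8}$$

**Step 5: the contradiction.** Put
$$\Pi=T(T+X)(T+Y)(T+X+Y)=T^4+(X^2+XY+Y^2)T^2+XY(X+Y)T.$$
Then $Sq^1\Pi=0$ and $Sq^2\Pi=(X^2+XY+Y^2)\Pi$.

Let $g\in X\mathbb F_2[X,Y]$, and let $\Phi=Y^e\Pi$ have degree less than $R$, so that $Sq^R\Phi=0$. Set $F_i=(\overline{Sq}^{\,R-i}g)\,\Phi\in G$. By (1),

$$\sum_{i=0}^R[Sq^iF_i,\mu]=0.\tag{9}$$

In each case we choose $g$ and $\Phi$ so that exactly one term of (9) is nonzero.

*Case (a).* Take $g=X^{R-3}$ and $\Phi=Y^{J-2}\Pi$, which has degree $J+2<R$. By (2), $F_0=0$, because $\binom{3R-3}{R}$ is even.

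The coefficient of $T$ in any $F_i$ involves only the powers $Y^{J-1}$ and $Y^J$. The exponents of $Y$ tested in (8) are $J-1$, $J/2-1$, $2R-1$ and $R-1$. Only the first can contribute, and it belongs to $i=R$.

The coefficient of $T$ in $F_R$ is $X^{R-1}Y^{J-1}+X^{R-2}Y^J$. So the term $i=R$ equals 1, contradicting (9).

*Case (b).* Take $g=X^{R-2}Y^2$ and $\Phi=Y^{R-5}\Pi$, which has degree $R-1$.

The total conjugate square of $X$ is $\xi=X+X^2+X^4+\cdots$, and $\xi+\xi^2=X$. Thus
$$\xi^{R-2}=\xi^R(1+\xi^2)/X^2\equiv X^{R-2}\Bigl(1+\sum_{2\le2^l\le R/2}X^{2^l}\Bigr)\pmod{X^{2R-1}}.$$
The total conjugate square of $Y^2$ is $\sum_{l\ge1}Y^{2^l}$. It follows that $\overline{Sq}^{\,R}g=X^RY^R$. Therefore
$$F_0=X^RY^{2R-5}\Pi=Sq^2\bigl(X^{R-1}Y^{2R-6}\Pi\bigr).$$
Since $2\notin\{R/2,R\}$, equation (8) gives $[F_0,\mu]=0$.

For $i>0$, only $i=R/2$ and $i=R$ can contribute. The coefficient of $T$ in $F_{R/2}$ is divisible by $Y^{R-2}$, whereas (8) tests $Y^{R/2-1}$. So that term vanishes.

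The coefficient of $T$ in $F_R$ is $X^RY^{R-2}+X^{R-1}Y^{R-1}$. So the term $i=R$ equals 1, again contradicting (9). ∎

**Proof of Theorem A(2).** Odd $p$ was treated in Section 3. Let $p\ge4$ be even and admissible. By Lemma 4.1, either $p=2^j-2$, or $p+2=2^r+2^s$ with $r>s\ge1$.

In the second case, $s=1$ gives a power of two. The choices with $s\ge2$ and $r\le4$ give $p=10,18,22$.

It remains to exclude $s\ge2$ with $r\ge5$. By Lemma 4.1, the class
$$b_{2^r-1}\otimes b_{2^s-1}+b_{2^s-1}\otimes b_{2^r-1}$$
would be spherical in $P_3\wedge P_1$. If $s\le r-2$, this contradicts Proposition 5.1(a).

Let $s=r-1$. Include $P_3\wedge P_1$ as a wedge summand in $P_3\wedge P_0$, apply the self-map induced by $(x,y)\mapsto(x,x+y)$, and project back. For $1\le j\le p-3$, the resulting spherical class takes the value
$$\tbinom j{2^s-1}+\tbinom j{2^{s+1}-1}$$
on $x^{p-j}y^j$. It therefore equals $b_{2^r-1}\otimes b_{2^{r-1}-1}$, contradicting Proposition 5.1(b). ∎

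## 6. From plane bundles to Morin maps

Let $Q$ be a line bundle over a closed manifold $B$, with total space $Y$. For $a\ge0$, consider the Morse function
$$\varphi[u_{-a}:\dots:u_a]=\sum i\,u_i^2\Big/\sum u_i^2$$
on $\mathbb{RP}^{2a}$. It changes sign under the involution $u_i\leftrightarrow u_{-i}$. We obtain a map

$$h:M=S(Q)\times_{\mathbb Z/2}\mathbb{RP}^{2a}\to Y,\qquad h[e,u]=\varphi(u)e.\tag{10}$$

Locally $h=\mathrm{id}\times\varphi$, and $\chi(M)=\chi(B)$. This is modelled on Saeki's example of an $\mathbb{RP}^2$-bundle over $\mathbb{RP}^2$ [Sa].

We use Phillips's h-principle [Ph]: an open manifold whose tangent bundle has a trivial quotient of rank $p$ admits a submersion to $\mathbb R^p$.

For $p=3$ or $7$, take $B=\mathbb{RP}^{p-1}$ and $Q=L$. Then $Y$ is a punctured $\mathbb{RP}^p$, which is parallelizable and so immerses in $\mathbb R^p$. Composing with (10) gives fold maps in every even source dimension $n>p$. For $p=1$, use a Morse function on $\mathbb{RP}^n$. This proves Theorem A(1) for odd $p$.

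**Proposition 6.1.** *Let $p\ge2$ be even. Suppose a closed stably framed $p$-manifold $V$ carries a real plane bundle $E$ with a nonzero Stiefel–Whitney number. Then, for every even $n\ge p$, some closed connected $n$-manifold with odd Euler characteristic has a Morin map to $\mathbb R^p$.*

*Proof.* Let $W^{p+1}$ be the projective bundle of $E$. Let $Q$ be its tautological line, and put $\kappa=\det E$. The vertical tangent bundle is $\kappa$, so $TW$ is stably isomorphic to $\kappa$.

On $W$ we have $w_1E=k$ and $w_2E=q(q+k)$. Also $(qz)[W]=z[V]$ for $z\in H^pV$. Hence some monomial $q^{p+1-i}k^i$ is nonzero on $[W]$.

The normal Thom class of $W$ satisfies $Sq^iU=k^iU$. By (1), the monomial has the same value on $[W]$ as $\overline{Sq}^{\,i}q^{p+1-i}$, which is a multiple of $q^{p+1}$. So $q^{p+1}[W]=1$.

Let $B^p\subset W$ be the zero set of a transverse section of $Q$. Then $q^p[B]=1$, and
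$$TB\oplus Q\cong\kappa\oplus\mathbb R^p,$$
since these bundles are stably isomorphic and their rank exceeds $\dim B$. By Wu's formula,
$$w_p(B)=(q+k)q^{p-1}=w_1(B)q^{p-1}=Sq^1q^{p-1}=q^p.$$
So $\chi(B)$ is odd.

The total space $Y$ of $Q|_B$ has $TY\cong\kappa\oplus\mathbb R^p$, so it admits a submersion $g:Y\to\mathbb R^p$. Take (10) with $2a=n-p$, and put $f=g\circ h$.

At a singular point of $f$, the fibre coordinate $u$ is a critical point of $\varphi$. There $df$ has corank one, and its kernel is the sum of $T_u\mathbb{RP}^{2a}$ and a line. The fibre direction of $Y$ maps isomorphically to $\operatorname{coker}df$. On $T_u\mathbb{RP}^{2a}$, the Hessian of $f$ is therefore the nondegenerate Hessian of $\varphi$.

So $df$ everywhere has corank at most one, and the Hessian has nullity at most one. These conditions define an open set of 2-jets. A nearby Boardman-generic map has only singularities of types $\Sigma^{n-p+1,1,\dots,1,0}$, and is thus a Morin map [Bo, Mo]. Finally, restrict to a component of $M$ with odd Euler characteristic. ∎

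## 7. The plane bundles

To finish Theorem A(1), we verify the hypothesis of Proposition 6.1 for each even $p$ in the list.

For $p=2,4,6,8,10,14$, take $V=\mathbb{RP}^i\times\mathbb{RP}^l$ with $i,l\in\{1,3,7\}$. Let $E$ be the sum of the two tautological lines. Its dual Stiefel–Whitney class in degree $p$ is nonzero.

For the other values we use the **Kahn–Priddy theorem** [KP]. There is a stable map $P\to S^0$ through which every stable map $Z\to S^0$ from a connected finite complex factors. If $Sq^{d+1}$ is nonzero on the degree-zero class of the cone of $Z\to S^0$, then by naturality any lift $Z\to P$ is nonzero on $H^d$.

An element $\beta\in\pi_p(P\wedge P)$ gives a framed manifold $V^p$ with classes $x,y\in H^1V$. In 7.1–7.3, let $E$ be the sum of the line bundles with classes $y$ and $x+y$. Then

$$w_1(E)^{p-2l}w_2(E)^l=x^{p-2l}y^l(x+y)^l.\tag{11}$$

Squares evaluate to zero on $[V]$, since the Wu classes of $V$ vanish.

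### 7.1. The case $p=2^j$, $j\ge4$

This step uses the construction of Mahowald's family $\eta_j$. Put $d=2^{j-3}$, and let $Z$ be the weight-$d$ Snaith summand of $\Omega^2S^9$. It is a connected finite complex with $H^{p-1}Z=\mathbb F_2$. We use three published results.

- There is a stable map $Z\to S^0$ with $Sq^p$ nonzero on the degree-zero class of its cone [Ma].
- Stably, $Z\simeq\Sigma^{7d}B(d/2)$, where $B(l)$ is the Brown–Gitler spectrum with cohomology $A/A\{\overline{Sq}^{\,i}:i>l\}$ [BP].
- The cohomology generator $\iota$ induces a surjection $B(l)_i(K)\to H_i(K)$ for every CW complex $K$ and every $i\le2l+1$ [BG].

By the last two, there is $\gamma\in\pi_p(Z\wedge P)$ with $\langle\iota\otimes y^d,\gamma\rangle=1$. We have $y^d=\theta y$ for $\theta=Sq^{d/2}\cdots Sq^2Sq^1$. So (1) gives $\langle\bar\theta\iota\otimes y,\gamma\rangle=1$.

Thus $\bar\theta\iota$ is the nonzero element of $H^{p-1}Z$. It is the pullback of $x^{p-1}$ under a Kahn–Priddy lift $\hat f:Z\to P$ of Mahowald's map. Hence $\beta=(\hat f\wedge1)\gamma$ evaluates to 1 on $x^{p-1}y$, and (11) is nonzero on $[V]$ for $l=1$.

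### 7.2. The case $p=22$

We use the known stable stems through dimension 16 [To, Ra]. Let $\sigma\in\pi_7$ be the Hopf map. Then $2\sigma^2=\eta\sigma^2=0$.

Every extension of $\sigma^2$ over $Z_0=S^{14}\cup_2e^{15}$ has $Sq^{16}$ nonzero in its cone. Indeed, $\sigma^2$ is detected by $h_3^2$ and $h_0h_3^2\ne0$, so the extension must have Adams filtration one.

Let $Z=S^7\cup_{\sigma'}e^{15}$, where Toda's unstable map $\sigma':S^{14}\to S^7$ stabilizes to $2\sigma$. Since $2\sigma^2=0$, the map $\sigma$ extends to a stable map $Z\to S^0$.

There is a stable map $Z_0\to Z$ which is $\sigma$ on the bottom cell and has degree one on the top cell. So both $Sq^8$ and $Sq^{16}$ are nonzero in the cone of $Z\to S^0$. A lift $\hat f:Z\to P$ is therefore nonzero on $H_7$ and on $H_{15}$.

The two 22-cells of $Z\wedge Z$ are attached to $S^{14}$ by $\pm2\sigma$, so their sum or their difference is spherical. Applying $\hat f\wedge\hat f$ shows that $b_{15}\otimes b_7+b_7\otimes b_{15}$ is spherical in $P\wedge P$. Then (11) is nonzero on $[V]$ for $l=7$.

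### 7.3. The case $p=18$

Let $Z=\Sigma^{18}D(\mathbb{RP}^4)$, where $D$ denotes the Spanier–Whitehead dual. Its cells have dimensions 14 to 17, so it is the suspension spectrum of a connected finite complex.

Stably $\mathbb{RP}^3\simeq S^3\vee\mathbb{RP}^2$. Hence $Z$ is the cone of a map
$$(2,\phi):S^{14}\vee Z_1\to S^{14},\qquad Z_1=S^{15}\cup_2e^{16}.$$

We claim that $\sigma^2\phi=0$. Since $\eta\sigma^2=0$, this map is the pinch $Z_1\to S^{16}$ followed by an element
$$\omega\in\pi_{16}=\mathbb Z/2\{\eta^*\}\oplus\mathbb Z/2\{\eta\rho\}.$$

Suppose $\omega$ is $\eta^*$ or $\eta^*+\eta\rho$. Then $\omega$ is detected by $h_1h_4$, which is not divisible by $h_0$. The Adams zero-line for maps from $Z_1$ vanishes in the adjacent stem, so the image of $h_1h_4$ is not a boundary. The composite therefore has filtration exactly two. This is impossible, since $\sigma^2\phi$ has filtration at least three.

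Suppose $\omega=\eta\rho$. This element generates $\pi_{16}L_{K(1)}S^0=\mathbb Z/2$, so the composite remains nonzero after $K(1)$-localization. But $\sigma^2$ becomes zero there. This proves the claim.

So $\sigma^2$ extends over $Z$. The 15-skeleton of $Z$ is $Z_0$, and hence a lift $Z\to P$ is nonzero on $H^{15}$. Its adjoint $\beta\in\pi_{18}(P\wedge\mathbb{RP}^4)$ evaluates to 1 on $x^{15}y^3$. For $l=3$, the other terms of (11) are squares or multiples of $y^5$. So (11) is nonzero on $[V]$.

### 7.4. The cases $p=30,62,126$

Elements of Kervaire invariant one exist in these dimensions [MT, BJM, LWX]. Write $p=2m$, and let $\beta\in\pi_{2m}P$ be a Kahn–Priddy lift of such an element. By Eccles [Ec], $Sq^{m+1}x^m\ne0$ in the cone of $\beta$. The passage to double points below is also an idea from [Ec].

Let $D_2$ be the quadratic extended power, and let $H:\pi_*(Z)\to\pi_*(D_2Z)$ be the James–Hopf invariant of a space $Z$.

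Under $x^m:P\to K=K(\mathbb Z/2,m)$, the element $\beta$ has nonzero image. Otherwise the cone would be $K\vee S^{2m+1}$, where $Sq^{m+1}$ vanishes on $H^m$.

The unstable homotopy group of $K$ in degree $2m$ is zero. The metastable EHP sequence [Mg] therefore shows that
$$H:\pi_{2m}K\to\pi_{2m}D_2K=\mathbb Z/2$$
is injective. The last group is detected by the external square of the fundamental class. By naturality, $H(\beta)\in\pi_{2m}D_2P$ evaluates to 1 on the external square of $x^m$.

Since $P=MO(1)$, the space $D_2P$ is the Thom space of a plane bundle. Its Thom class $U$ is the external square of $x$, and external squares are multiplicative. We obtain an element of $\pi_{2m}MO(2)$ that evaluates to 1 on $U^m$.

Finally, $MO(2)\simeq BO(2)/BO(1)$, and the determinant retracts $BO(2)$ onto $BO(1)$. So this element lifts to $\pi_{2m}BO(2)$. The lift is a framed manifold $V^p$ with a plane bundle $E$ satisfying $w_2(E)^m[V]=1$.

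This completes the proof of Theorem A. ∎

By [HHR], the construction in 7.4 is unavailable for $p=2^j-2$ with $j\ge8$. I expect these values to be inadmissible, but I have not proved it.
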